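\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Grassmann envelopes of simple Lie algebras]
{On codimensions of Grassmann envelopes of simple Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Repov\v s and Zaicev that, over an
algebraically closed field of characteristic zero, the ordinary and the graded
PI-exponents of the Grassmann envelope of a finite dimensional simple Lie algebra $L$
are equal to $\dim L$. The proof uses neither central polynomials nor representation
theory of symmetric groups.
\end{abstract}

\maketitle

\section{Introduction}

Throughout the paper $F$ is a field of characteristic zero. The identities of an
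$F$-algebra $A$ can be measured by its codimensions $c_n(A)$, which count the
multilinear polynomials of degree $n$ that are linearly independent on $A$
(see Section~\ref{s2} for definitions). The limit $\exp(A)$ of $\sqrt[n]{c_n(A)}$,
if there is one, is known as the PI-exponent of $A$.

Regev \cite{R1} showed that codimensions of associative PI-algebras grow at most
exponentially. Giambruno and Zaicev \cite{GZ1,GZ2} proved that these algebras have
integer PI-exponents, as Amitsur had predicted. For a finite dimensional simple Lie
algebra over an algebraically closed field the exponent equals the dimension
\cite{GRZ}, and it is an integer for every finite dimensional Lie algebra \cite{Z}.
Integrality can fail for infinite dimensional Lie algebras \cite{ZM} and for finite
dimensional Lie superalgebras \cite{GZ4}.

Repov\v s and Zaicev \cite{RZ} found the exponents of a natural family of infinite
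dimensional Lie superalgebras. Our purpose is to give an elementary proof of their
two theorems.

\begin{theorem}[\cite{RZ}]\label{t1}
Suppose that $F$ is algebraically closed and that $L$ is a finite dimensional simple
Lie algebra over $F$. Then for every $\mathbb Z_2$-grading $L=L_0\oplus L_1$ the
Grassmann envelope $\widetilde L=L_0\otimes G_0\oplus L_1\otimes G_1$ has a
PI-exponent, and
$$
\exp(\widetilde L)=\lim_{n\to\infty}\sqrt[n]{c_n(\widetilde L)}=\dim L.
$$
\end{theorem}

The second theorem is the counterpart for graded codimensions.

\begin{theorem}[\cite{RZ}]\label{t2}
Under the same assumptions $\widetilde L$ has a graded PI-exponent, and
$$
\exp^{gr}(\widetilde L)=\lim_{n\to\infty}\sqrt[n]{c_n^{gr}(\widetilde L)}=\dim L.
$$
\end{theorem}

The only earlier proof known to us is the one in \cite{RZ}. There the upper bound
comes from placing the cocharacter in a hook and estimating the colength. The lower
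bound rests on Razmyslov's theorem on multialternating central polynomials
\cite[Theorem 12.1]{Ra}, the Littlewood--Richardson rule and the asymptotics of
character degrees.

Here the upper bound is a count of linear equations. For the lower bound we consider
the functions
$$
\prod_{i=1}^m\tr(\ad x_i\,\ad y_{\sigma(i)}),\qquad \sigma\in S_m,
$$
on $\widetilde L$. The formula $\det e^{D}=e^{\tr D}$ expresses them through Lie
monomials with a bounded number of auxiliary variables, and the Cauchy--Schwarz
inequality shows that enough of them are linearly independent. From structure theory
we need only two textbook facts, Burnside's theorem on matrix algebras and the
non-degeneracy of the Killing form.

The idea of absorbing values of a trace form into a polynomial goes back to Razmyslov
\cite{Ra}. It was applied to codimensions of finite dimensional algebras in
\cite{GZ3,GSZ} and \cite[Section 3]{PRZ}, where it produces multialternating
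polynomials. Our determinant formula is an exponentiated form of that device.
Comparing codimensions with spaces of trace functions is also familiar from the
associative theory \cite{R2,BR2}. What we add is a way of absorbing the ordinary trace
directly in the Grassmann envelope (Lemma~\ref{l1}), and the observation that a rank
estimate which ignores all signs (Lemma~\ref{l4}) can then replace both alternation
and Young diagrams.

\section{Definitions and basic constructions}\label{s2}

We follow the terminology of \cite{GZbook}. Let $P_n$ be the space of multilinear
non-associative polynomials in $n$ fixed variables and let $Id(A)$ be the ideal of
identities of an algebra $A$. If $A=A_0\oplus A_1$ is $\mathbb Z_2$-graded, we may
declare $q$ of the variables even and the others odd. The space is then denoted by
$P_{q,n-q}$. A polynomial lies in the ideal $Id^{gr}(A)$ of graded identities if it
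vanishes whenever its even variables take values in $A_0$ and its odd variables in
$A_1$. The ordinary and the graded codimensions are
$$
c_n(A)=\dim\frac{P_n}{P_n\cap Id(A)},\qquad
c_n^{gr}(A)=\sum_{q=0}^n\binom nq\dim\frac{P_{q,n-q}}{P_{q,n-q}\cap Id^{gr}(A)}.
$$

Let $G=G_0\oplus G_1$ be the unital Grassmann algebra on anticommuting generators
$\xi_1,\xi_2,\ldots$, graded by the parity of the length of monomials. The subalgebra
$G_0$ is central and the elements of $G_1$ anticommute. In particular, a product of
homogeneous elements is zero if some odd element occurs in it twice.

From now on $L=L_0\oplus L_1$ is a finite dimensional $\mathbb Z_2$-graded Lie algebra
and
$$
k=\dim L_0,\qquad l=\dim L_1,\qquad d=k+l,\qquad r=d(4kl+1).
$$
The case $l=0$ is allowed. The product in the Grassmann envelope $\widetilde L$ is
$[a\otimes g,b\otimes h]=[a,b]\otimes gh$.

Choose a homogeneous basis $e_1,\ldots,e_d$ of $L$ and write $|p|\in\mathbb Z_2$ for
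the parity of $e_p$. For $a\in L$ let $\ad a\in M_d(F)$ be the matrix of the map
$b\mapsto[a,b]$. Consider the associative algebra
$$
R=\{T\in M_d(G)\mid T_{pq}\in G_{|p|+|q|}\ \text{for all } p,q\}
$$
and the linear map $\ad\colon\widetilde L\to R$ given by $\ad(a\otimes g)=g\ad a$.
If we identify $\sum_p e_p\otimes g_p$ with the column $(g_p)$, then $R$ acts on
$\widetilde L$ and $[x,y]=(\ad x)y$. Matrix units are denoted by $E_{pq}$, and
$\tr T=\sum_pT_{pp}\in G_0$ is the ordinary trace, not the supertrace.

We shall use the following classical results for algebraically closed $F$. By
Burnside's theorem \cite[\S7]{Lam}, a unital subalgebra of $M_d(F)$ acting irreducibly
on $F^d$ is equal to $M_d(F)$. By Cartan's criterion \cite[Chapter III]{J}, the Killing
form $\kappa(a,b)=\tr(\ad a\,\ad b)$ of a finite dimensional simple Lie algebra is
non-degenerate.

\section{Traces and codimensions of Grassmann envelopes}

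We first show that every power of the trace can be written using products of only $r$
matrix entries. The point is that $r$ does not depend on the power.

\begin{lemma}\label{l1}
For every $m\ge1$ the function $T\mapsto(\tr T)^m$ on $R$ is an $F$-linear combination
of the functions
\begin{equation}\label{e1}
T\mapsto (T^{m_1})_{p_1q_1}\cdots(T^{m_r})_{p_rq_r},\qquad
m_i\ge0,\quad m_1+\cdots+m_r=m.
\end{equation}
\end{lemma}

\begin{proof}
Write $T=D+N$, where $N$ keeps the $2kl$ entries $T_{pq}$ with $|p|\ne|q|$ and $D$ keeps
the others. Then $\tr D=\tr T$, and $D$ is a matrix over the commutative
$\mathbb Q$-algebra $G_0$. Hence $e^{t\tr T}=\det e^{tD}$ in $G_0[[t]]$. Comparing the
coefficients of $t^m$ gives
\begin{equation}\label{e2}
(\tr T)^m=\sum_{j_1+\cdots+j_d=m}\frac{m!}{j_1!\cdots j_d!}
\sum_{\pi\in S_d}\sgn(\pi)\,(D^{j_1})_{1,\pi(1)}\cdots(D^{j_d})_{d,\pi(d)}.
\end{equation}

Now expand $D^j=(T-N)^j$ as a sum of words
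$$
\pm\,T^{i_0}NT^{i_1}\cdots NT^{i_u},\qquad i_0+\cdots+i_u+u=j.
$$
An entry of such a word is, up to sign, a sum of products of $2u+1$ entries of powers
of $T$. In each product the $u$ factors coming from $N$ are among the $2kl$ odd entries
of $T$. If $u>2kl$, one of them is repeated and the product is zero. So every entry of
$D^j$ is a linear combination, with coefficients independent of $T$, of products of at
most $4kl+1$ entries of powers of $T$ whose exponents add up to $j$.

Substituting in (\ref{e2}) we get products of at most $r$ entries. The shorter ones can
be completed with factors $(T^0)_{11}=1$.
\end{proof}

To pass from matrix entries to Lie monomials we need matrix units.

\begin{lemma}\label{l2}
Let $F$ be algebraically closed and $L$ simple. There is $s\ge1$ with the following
property. If $t\ge s$ and $g\in G_{|p|+|q|}$ is a monomial of length at least $t$, then
$gE_{pq}$ is a sum of products $\ad z_1\cdots\ad z_t$ with $z_i\in\widetilde L$.
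\end{lemma}

\begin{proof}
Let $U_t\subseteq M_d(F)$ be the span of all $\ad a_1\cdots\ad a_t$ with $a_i\in L$.
Since $L=[L,L]$, we have $U_1\subseteq U_2$ and hence $U_t\subseteq U_{t+1}$ for all
$t\ge 1$. Thus there is $s$ such that $U_t=U_s$ for all $t\ge s$. The algebra
$F\cdot1+U_s$ acts irreducibly on $L$, so it is $M_d(F)$ by Burnside's theorem. As $U_s$
is a non-zero ideal of this algebra, $U_s=M_d(F)$.

Taking homogeneous components, we can write $E_{pq}$ as a sum of products
$\ad a_1\cdots\ad a_t$ in which the $a_i$ are homogeneous of total parity $|p|+|q|$.
For each of them factor $g=g_1\cdots g_t$ with $g_i$ of the same parity as $a_i$:
for $i<t$ take either $1$ or the next generator in $g$, and let $g_t$ be the rest. Then
$g\ad a_1\cdots\ad a_t=\ad(a_1\otimes g_1)\cdots\ad(a_t\otimes g_t)$.
\end{proof}

Denote by $V_m$ the $F$-span of all functions from
$\widetilde L\times\cdots\times\widetilde L$ to $G$ of the form
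\begin{equation}\label{e3}
(x_1,\ldots,x_m)\mapsto(W_1)_{p_1q_1}\cdots(W_r)_{p_rq_r},
\end{equation}
where $W_1,\ldots,W_r$ are words in $\ad x_1,\ldots,\ad x_m$ which together contain each
of these letters exactly once. Empty words are allowed and stand for the identity
matrix.

\begin{lemma}\label{l3}
Let $F$, $L$ and $s$ be as in Lemma~\ref{l2}. Then
$\dim V_m\le d^{2r}c_n(\widetilde L)$ for all $n>m+rs$.
\end{lemma}

\begin{proof}
Fix one of the $d^{2r}$ choices of the indices $p_j,q_j$, and denote the function
(\ref{e3}) by $\varphi_W$, where $W=(W_1,\ldots,W_r)$. Choose $t_1,\ldots,t_r\ge s$ with
$m+t_1+\cdots+t_r+1=n$. Take new variables $z$ and $z_{j,i}$, put
$Z_j=\ad z_{j,1}\cdots\ad z_{j,t_j}$, and form the right-normed monomials
$$
f_W=Z_1W_1Z_2W_2\cdots Z_rW_r\,z\in P_n.
$$
It suffices to show that $\sum_W\alpha_Wf_W\in Id(\widetilde L)$, with $\alpha_W\in F$,
implies $\sum_W\alpha_W\varphi_W=0$. Indeed, the $\varphi_W$ then span a space of
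dimension at most $c_n(\widetilde L)$.

Let $x_1,\ldots,x_m\in\widetilde L$ and put $q_0=1$. Choose monomials $h\in G_{|q_r|}$
and $g_j\in G_{|q_{j-1}|+|p_j|}$, $1\le j\le r$, of length at least $n$, in pairwise
disjoint sets of generators which do not occur in $x_1,\ldots,x_m$. By Lemma~\ref{l2}
and multilinearity, the equality $\sum_W\alpha_Wf_W=0$ remains true when each $Z_j$ is
replaced by $g_jE_{q_{j-1}p_j}$ and $z$ by $e_{q_r}\otimes h$. This turns $f_W$ into
$$
e_1\otimes g_1(W_1)_{p_1q_1}\cdots g_r(W_r)_{p_rq_r}h
=\pm\,e_1\otimes g_1\cdots g_rh\,\varphi_W(x_1,\ldots,x_m).
$$
The sign is the same for all $W$, because $(W_j)_{p_jq_j}\in G_{|p_j|+|q_j|}$. By the
choice of generators the factor $g_1\cdots g_rh$ can be cancelled, and so
$\sum_W\alpha_W\varphi_W(x_1,\ldots,x_m)=0$.
\end{proof}

We close this section with the upper bound, which does not need simplicity. It
combines the usual count for finite dimensional algebras \cite{BD,GZ3} with the
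comparison of ordinary and graded codimensions from \cite{BGR}.

\begin{proposition}\label{p1}
For all $n\ge1$ we have $c_n(\widetilde L)\le c_n^{gr}(\widetilde L)\le d^{n+1}$.
\end{proposition}

\begin{proof}
A polynomial in $P_n$ is an identity if and only if it is a graded identity for each of
the $2^n$ assignments of parities to its variables. The codimension of an intersection
of subspaces is at most the sum of their codimensions. This gives the first inequality.

Let $f\in P_{q,n-q}$, and let $a_i\in L$ and $g_i\in G$ have the parity of the $i$-th
variable. Reordering the Grassmann factors in each monomial, we get
$$
f(a_1\otimes g_1,\ldots,a_n\otimes g_n)=f^*(a_1,\ldots,a_n)\otimes g_1\cdots g_n,
$$
where $f\mapsto f^*$ is a linear map which changes the signs of some monomials. So $f$
is a graded identity provided that $f^*$ vanishes on the $k^ql^{n-q}$ tuples of basis
elements of the prescribed parities. These are $dk^ql^{n-q}$ linear conditions on $f$,
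whence
\[
c_n^{gr}(\widetilde L)\le d\sum_{q=0}^n\binom nq k^ql^{n-q}=d^{n+1}.\qedhere
\]
\end{proof}

\section{Computation of PI-exponents}

It remains to find many independent functions in $V_{2m}$. Let $I$ be the set of all
maps $\{1,\ldots,m\}\to\{1,\ldots,d\}$. The group $S_m$ acts on $I$ on the right by
composition. The next lemma is an elementary substitute for the results of Berele and
Regev \cite{BR1} on the signed permutation action on tensors. Its proof uses a
well-known inequality between rank and trace (see, for example, \cite{A}).

\begin{lemma}\label{l4}
For each $\sigma\in S_m$ let $v_\sigma\colon I\times I\to\mathbb Z$ be a function such
that $v_\sigma(a,b)=\pm1$ if $a=b\sigma$, and $v_\sigma(a,b)=0$ otherwise. Whatever the
signs are, the $F$-span of the $v_\sigma$ has dimension at least $d^{2m}/(m+1)^{d^2}$.
\end{lemma}

\begin{proof}
An integer matrix has the same rank over $F$ and over $\mathbb R$. So the dimension in
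question is the rank of the real Gram matrix $\Gamma$ with entries
$\Gamma_{\sigma\tau}=\sum_{a,b}v_\sigma(a,b)v_\tau(a,b)$. Let $\nu(\rho)$ be the number
of $b\in I$ with $b\rho=b$. Then
$$
\Gamma_{\sigma\sigma}=d^m,\qquad|\Gamma_{\sigma\tau}|\le\nu(\sigma\tau^{-1}).
$$
Since $\nu(\rho)^2$ is the number of fixed points of $\rho$ on $I\times I$, its average
over $S_m$ is the number of orbits on $I\times I$. The orbit of $(a,b)$ is determined by
the $d^2$ numbers $\#\{i\mid a(i)=p,\ b(i)=q\}$, so there are at most $(m+1)^{d^2}$
orbits. Therefore
$$
\tr\Gamma=m!\,d^m,\qquad
\tr(\Gamma^2)\le m!\sum_{\rho\in S_m}\nu(\rho)^2\le(m!)^2(m+1)^{d^2}.
$$
The Cauchy--Schwarz inequality for the non-zero eigenvalues of $\Gamma$ gives
$(\tr\Gamma)^2\le\rank\Gamma\cdot\tr(\Gamma^2)$, and the lemma follows.
\end{proof}

\begin{proposition}\label{p2}
Let $F$ be algebraically closed and $L$ simple. There is $\gamma>0$ such that
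$c_n(\widetilde L)\ge\gamma\,n^{-d^2}d^n$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
If $a\in L_0$ and $b\in L_1$, then $\ad a\,\ad b$ maps $L_0$ into $L_1$ and $L_1$ into
$L_0$, so $\kappa(a,b)=0$. Hence $\kappa$ is non-degenerate on both $L_0$ and $L_1$, and
we may take the homogeneous basis $e_1,\ldots,e_d$ to be orthonormal.

For $\sigma\in S_m$ consider the function
$$
\Phi_\sigma(x_1,\ldots,x_m,y_1,\ldots,y_m)=\prod_{i=1}^m\tr(\ad x_i\,\ad y_{\sigma(i)})
$$
of arbitrary elements $x_i,y_i\in\widetilde L$. Apply Lemma~\ref{l1} to
$T=\sum_i\lambda_i\ad x_i\,\ad y_{\sigma(i)}$, where $\lambda_i\in F$, and compare the
coefficients of $\lambda_1\cdots\lambda_m$. In $(\tr T)^m$ this coefficient is
$m!\,\Phi_\sigma$, since traces lie in $G_0$. In each function (\ref{e1}) it is a sum of
functions (\ref{e3}) of the $2m$ variables $x_i,y_i$. Thus $\Phi_\sigma\in V_{2m}$.

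Given $a,b\in I$, substitute $x_i=e_{a(i)}\otimes g_i$ and $y_i=e_{b(i)}\otimes h_i$,
where $g_i\in\{1,\xi_i\}$ and $h_i\in\{1,\xi_{m+i}\}$ have the required parities. The
value of $\Phi_\sigma$ is
$$
\prod_{i=1}^m\kappa(e_{a(i)},e_{b(\sigma(i))})\,g_ih_{\sigma(i)}
=v_\sigma(a,b)\,g_1\cdots g_mh_1\cdots h_m,
$$
where $v_\sigma(a,b)=\pm1$ if $a=b\sigma$ and $v_\sigma(a,b)=0$ otherwise. The monomial
on the right is non-zero and does not depend on $\sigma$. So every linear relation among
the $\Phi_\sigma$ also holds among the $v_\sigma$, and Lemma~\ref{l4} gives
$\dim V_{2m}\ge d^{2m}/(m+1)^{d^2}$.

Finally, let $n\ge rs+3$ and $m=\lfloor(n-rs-1)/2\rfloor$. Then $n>2m+rs$,
$2m\ge n-rs-2$ and $m+1\le n$. By Lemma~\ref{l3},
\[
c_n(\widetilde L)\ge d^{-2r}\dim V_{2m}\ge d^{-2r-rs-2}\,n^{-d^2}d^n.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By Propositions \ref{p1} and \ref{p2}, for all large $n$,
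$$
\gamma\,n^{-d^2}d^n\le c_n(\widetilde L)\le c_n^{gr}(\widetilde L)\le d^{n+1}.
$$
Taking $n$-th roots shows that both limits exist and are equal to $d=\dim L$.
\end{proof}

\end{document}
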